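\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The propagator of the one-dimensional delta gas\\ without Bose symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distinguishable particles on the line with attractive $\delta$-interaction. For bosons in imaginary time, Prolhac and Spohn have written the propagator as a sum over bound clusters. We obtain such a formula with no symmetry assumption, in real as well as imaginary time, and more generally for $\delta$-potentials on the mirrors of any finite reflection group with couplings of arbitrary signs. The supremum of each term is determined up to constants for all times. The Bethe eigenfunctions are shown to be orthogonal and complete. For nonzero coupling, the eigenfunction expansion is an isomorphism in $L^p$ exactly when $1<p<\infty$.
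\end{abstract}

\section{Introduction}

The Hamiltonian of $n$ particles on the line with a contact interaction reads
\begin{equation}\label{Hn}
H_\kappa=-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}-2\kappa\sum_{j<k}\delta(x_j-x_k)\;,
\end{equation}
the interaction being attractive for $\kappa>0$. Here $H_\kappa$ acts on the whole of $L^2(\mathbb R^n)$. The particles are thus distinguishable, and bosons or fermions with any number of internal states are obtained by projecting onto a symmetry type. Eigenfunctions were found by Lieb and Liniger \cite{LL} for bosons, and by McGuire \cite{MG} and Yang \cite{Y} in general. Our object is the propagator $\langle x|\rme^{-tH_\kappa}|y\rangle$ for $\Re t\geq0$. For $t>0$ (imaginary time) it gives the joint moments of directed polymers in white noise with arbitrary starting and end points. For $t\in\rmi\mathbb R$ (real time) it gives the quantum evolution.

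The bosonic sector is well understood. Tracy and Widom \cite{TW} computed its propagator for $\kappa<0$. Prolhac and Spohn \cite{PS} continued their result to $\kappa>0$, for $t>0$, and deduced the completeness of the symmetric Bethe eigenfunctions, first proved by Oxford \cite{Ox}. Nested contour versions are given in \cite{BC,BCPS}. The model remains solvable when the hyperplanes $x_j=x_k$ are replaced by the mirrors of a finite reflection group $W$ \cite{Ga,GS}. In that setting Heckman and Opdam \cite{HO} proved the Plancherel theorem for $W$-invariant functions and couplings of a single sign. Their proof in the attractive case combines a residue calculus with a case by case classification.

Less is known in the other sectors. Guan and Andrei \cite{GA} give a contour integral representation for the two-component gas. The general theory of short range $n$-body scattering \cite{SS,Gr} provides asymptotic completeness in $L^2$, but neither formulas nor pointwise bounds. For $n=2$, the $L^p$ bounds on the wave operators and the resulting dispersive estimates are covered by \cite{DMW}. The failure of the endpoints $p=1,\infty$ for one particle in a decaying potential is shown in \cite{HY}.

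We improve on the theorems of \cite{PS} and \cite{HO} in two ways. First, the hypotheses of symmetry and of sign are removed, for every finite reflection group. Second, the cluster expansion is shown to hold beyond $L^2$ and imaginary time. Each term has, up to constants, the same $L^p\to L^r$ norm as the free evolution of the centers of the clusters, for all $1\leq p,r\leq\infty$. In particular the $M$-cluster part of the real time propagator is exactly of size $|t|^{-M/2}$. We are not aware of such estimates in the literature on the attractive gas with $n\geq3$, even for bosons.

No contour is moved in the proof. We write the eigenfunctions as exponentials of triangular matrices and expand them at infinity, uniformly in the momenta. Induction on the rank of $W$ then shows that the part of $\rme^{-H}$ missed by the scattering states is of trace class. The algebraic tools are known. The matrices represent the graded Hecke algebra \cite{Dr,Lu}, whose role for the $\delta$-gas was discovered in \cite{HO}. The operators (\ref{Dunkl}) are a skew-symmetric form of the Dunkl type operators of \cite{EOS}, and bound states appear as discrete series modules in \cite{COT}. Induction, intertwiners and constant terms are used as in Harish-Chandra's Plancherel theory, developed for affine Hecke algebras in \cite{Op,DO}. We prove what is needed of these tools.

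The formula for (\ref{Hn}) is stated in Section \ref{S gas}, and the general results in Section \ref{S general}. Section \ref{S eigen} constructs and expands the eigenfunctions. Section \ref{S sum} establishes orthogonality, completeness and the $L^p$ bounds. In Section \ref{S A} we specialize to the symmetric group. Some analytic facts about the Hamiltonian are collected in Appendix \ref{App}.

\section{Distinguishable particles with attractive interaction}\label{S gas}

Let $D_{n,M}$ be the set of compositions $\vec n=(n_1,\ldots,n_M)$ of $n$ into $M$ positive parts. A \textit{coloring} of type $\vec n$ is a map $\gamma:\{1,\ldots,n\}\to\{1,\ldots,M\}$ which takes each value $j$ exactly $n_j$ times. It records the cluster to which each particle belongs. We regard the colorings as an orthonormal basis $|\gamma\rangle$, and write $\gamma^{mm'}$ for $\gamma$ with the values at $m$ and $m'$ exchanged. For $x\in\mathbb R^n$ and $q\in\mathbb R^M$, define the matrix
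\begin{equation}\label{An}
\begin{split}
A(x;q)|\gamma\rangle={}&\rmi\sum_{m=1}^nq_{\gamma(m)}x_m\,|\gamma\rangle\\
&+\frac\kappa2\sum_{m<m'}\Big(\sign\big(\gamma(m)-\gamma(m')\big)(x_m-x_{m'})-|x_m-x_{m'}|\Big)|\gamma^{mm'}\rangle\;,
\end{split}
\end{equation}
with $\sign0=0$. The binding energy is $e(\vec n)=\frac{\kappa^2}{12}\sum_j(n_j^3-n_j)$.

\begin{theorem}\label{T1}
Let $\kappa>0$ and $\Re t>0$. For all $x,y\in\mathbb R^n$,
\begin{equation}\label{main n}
\langle x|\rme^{-tH_\kappa}|y\rangle=\sum_{M=1}^n\sum_{\vec n\in D_{n,M}}\cK_{\vec n}(t;x,y)\;,
\end{equation}
where
\begin{equation}\label{Kn}
\begin{split}
\cK_{\vec n}(t;x,y)={}&\frac{\kappa^{n-M}\prod_j(n_j-1)!}{M!\,(2\pi)^M}\;\rme^{te(\vec n)}\int_{\mathbb R^M}\rmd q\;\rme^{-t\sum_jn_jq_j^2}\\
&\times\prod_{j<k}\frac{4(q_j-q_k)^2+\kappa^2(n_j-n_k)^2}{4(q_j-q_k)^2+\kappa^2(n_j+n_k)^2}\;\sum_{\gamma,\gamma'}\langle\gamma|\rme^{A(x;q)}\rme^{A(-y;q)}|\gamma'\rangle\;.
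\end{split}
\end{equation}
Each $\cK_{\vec n}$ extends continuously in $t$ to $\Re t\geq0$, $t\neq0$, and (\ref{main n}) remains valid there. On this whole set one has, with $c_n>0$ depending only on $n$,
\begin{equation}\label{disp n}
c_n\leq\frac{\sup_{x,y}|\cK_{\vec n}(t;x,y)|}{\kappa^{n-M}\,|t|^{-M/2}\,\rme^{e(\vec n)\Re t}}\leq c_n^{-1}\;.
\end{equation}
\end{theorem}

The positions are not assumed to be ordered. Averaging (\ref{main n}) over the permutations of $y$ gives back the bosonic expansion of \cite{PS}, and inserting a character of $S_n$ in the average gives any other symmetry type. The individual terms of the formula of \cite{PS} have poles which cancel only after summation over permutations. The matrix elements in (\ref{Kn}) are entire in $q$.

\section{\texorpdfstring{$\delta$}{delta}-potentials on the mirrors of a reflection group}\label{S general}

Let $V$ be a Euclidean space, with the product $x\cdot y$ extended bilinearly to complex vectors. Let $R\subset V$ be a finite set of \textit{roots} $\alpha$, with $\alpha\cdot\alpha=2$, stable under the reflections $s_\alpha x=x-(\alpha\cdot x)\alpha$. These generate a finite group $W$. We do not assume that $R$ is crystallographic or spans $V$. For real couplings with $\kappa_{w\alpha}=\kappa_\alpha$, set
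\begin{equation}\label{H}
H=-\Delta-\sum_{\alpha\in R}\kappa_\alpha\,\delta(\alpha\cdot x)\;,
\end{equation}
defined on $L^2(V)$ by its quadratic form on $H^1(V)$. The roots $e_j-e_k$ give (\ref{Hn}).

The mirrors $\alpha^\perp$ cut $V$ into relatively open cones, the \textit{faces}. Open faces are \textit{chambers}, and the linear span of a face is a \textit{flat}. For a flat $Z$, the roots $R_Z=R\cap Z^\perp$ span $Z^\perp$. They generate a group $W_Z$, which is the stabilizer of every point of every face spanning $Z$. (See \cite{Hu}, Chapter 1, for these and other elementary facts.) A superscript $Z$ indicates that $(V,R)$ is replaced by the subsystem $(V,R_Z)$. A face then stands for the face of the subsystem which contains it. One has $H^Z=-\Delta_Z+h_Z$, with $h_Z$ acting on $L^2(Z^\perp)$. Functions on $Z^\perp$ or on $Z$ are regarded as functions on $V$ through the orthogonal projections.

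For a face $F$, let $R_F^+$ be the set of roots which are positive on $F$, and define
\begin{equation}
c_F(\Lambda)=\prod_{\alpha\in R_F^+}\Big(1-\frac{\kappa_\alpha}{\alpha\cdot\Lambda}\Big)\;,\qquad K_F(\xi)=\frac12\sum_{\alpha\in R_F^+}\kappa_\alpha(\alpha\cdot\xi)\,s_\alpha\;.
\end{equation}
The symmetric Bethe function is given on each closed chamber $\overline C$ by
\begin{equation}
\varphi_\Lambda(x)=\frac1{|W|}\sum_{w\in W}c_C(w\Lambda)\,\rme^{w\Lambda\cdot x}\;.
\end{equation}
It is entire in $\Lambda$ and $\varphi_\Lambda(0)=1$, see Lemma \ref{L spherical}. We also need the operators
\begin{equation}\label{Dunkl}
(\cD(\xi)f)(x)=\partial_\xi f(x)+\frac14\sum_{\alpha\in R}\kappa_\alpha(\alpha\cdot\xi)\sign(\alpha\cdot x)f(s_\alpha x)\;,\qquad\xi\in V\;.
\end{equation}

A \textit{channel} is a pair $a=(Z,\lambda)$, with $Z$ a flat and $\lambda\in Z^\perp$ taken modulo $W_Z$, such that $\varphi_\lambda^Z\in L^2(Z^\perp)$. The free channel $(V,0)$ is always present. We write $d=\dim Z$ and $E_a(q)=|q|^2-|\lambda|^2$ for $q\in Z$. Let $\cB_a$ be the smallest space which contains $\varphi_\lambda^Z$ and is stable under $W_Z$ and the $\cD^Z(\xi)$.

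\begin{proposition}\label{P bound}
For each channel, the roots $\alpha\in R_Z$ with $\alpha\cdot\lambda=\kappa_\alpha$ span $Z^\perp$. In particular there are finitely many channels. For given $Z$, the spaces $\cB_a\subset L^2(Z^\perp)$ are finite dimensional and mutually orthogonal, and they span the point spectral subspace of $h_Z$. On $\cB_a$ one has $h_Z=-|\lambda|^2$.
\end{proposition}

The channels are thus found by inspecting finitely many exponential polynomials.

Let $\cM_a=\mathbb C[W]\otimes_{W_Z}\cB_a$. This is the orthogonal sum of the \textit{blocks} $w\otimes\cB_a$, $w\in W/W_Z$, each isometric to $\cB_a$. It carries the $W$-invariant linear form $\ell(w\otimes u)=u(0)$. For a face $F$ spanning $Z$ and $q\in Z$, define matrices on $\cM_a$ by
\begin{align}
D_F(\xi;q)(w\otimes u)&=w\otimes\big(\cD^Z(w^{-1}\xi)+\rmi\,wq\cdot\xi\big)u+K_{wF}(\xi)\,w\otimes u\;,\label{DF}\\
A_F(x;q)&=D_F(x;q)-\frac14\sum_{\alpha\in R}\kappa_\alpha|\alpha\cdot x|\,s_\alpha\;.\label{AF}
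\end{align}
We call $q\in Z$ \textit{regular} if it lies in a face spanning $Z$. For regular $q$, the Bethe eigenfunctions and the spectral density are
\begin{align}
\psi_a(x;q,u)&=\frac{\ell\,\rme^{A_{-F}(x;q)}(1\otimes u)}{c_F(\lambda+\rmi q)}\;,\qquad q\in F,\ u\in\cB_a\;,\label{psi}\\
\rho_a(q)&=\prod_{\alpha\in R\setminus R_Z}\frac{\alpha\cdot(\lambda+\rmi q)}{\alpha\cdot(\lambda+\rmi q)-\kappa_\alpha}\;.\label{rho}
\end{align}
With $\hat g$ the unitary Fourier transform on $Z$, set
\begin{equation}
\Omega_a(ug)(x)=(2\pi)^{-d/2}\int_Z\rmd q\;\psi_a(x;q,u)\,\hat g(q)\;.
\end{equation}
If $Z=\{0\}$, integration over $Z$ means evaluation at $0$.

\begin{theorem}\label{T2}
For every $R$ and all real couplings, $\Omega=\bigoplus_a\Omega_a$ extends to a unitary operator from $\bigoplus_aL^2(Z;\cB_a)$ onto $L^2(V)$. On $L^2(Z;\cB_a)$, $\Omega_a$ is the strong limit of $\rme^{\rmi tH}\rme^{-\rmi tH^Z}$ as $t\to+\infty$. For $\Re t>0$ and $x,y\in V$,
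\begin{align}
\langle x|\rme^{-tH}|y\rangle&=\sum_a\int_Z\frac{\rmd q}{(2\pi)^d}\,\rme^{-tE_a(q)}\sum_u\psi_a(x;q,u)\,\overline{\psi_a(y;q,u)}\label{prop1}\\
&=\sum_a\frac{|W_Z|}{|W|}\int_Z\frac{\rmd q}{(2\pi)^d}\,\rme^{-tE_a(q)}\rho_a(q)\;\ell\,\rme^{A_F(x;q)}\rme^{A_F(-y;q)}\ell^*\;,\label{prop2}
\end{align}
where $u$ runs over an orthonormal basis of $\cB_a$ and $F$ is any face spanning $Z$. Each term of (\ref{prop2}) extends continuously in $t$ to $\Re t\geq0$, $t\neq0$, and the sum remains the kernel of $\rme^{-tH}$.
\end{theorem}

The group $W$ permutes the channels. For an orbit $\cO$, let $P_\cO=\sum_{a\in\cO}\Omega_a\Omega_a^*$. For an operator $T$ on $L^2$, we denote by $\|T\|_{p\to r}\in[0,\infty]$ the supremum of $\|Tg\|_r/\|g\|_p$ over $g\in L^2\cap L^p$.

\begin{theorem}\label{T3}
(i) There is $c>0$, depending only on $V$, $R$ and the couplings, such that for all $(Z,\lambda)\in\cO$, all bounded Borel functions $f$ and all $1\leq p,r\leq\infty$,
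\begin{equation}\label{transfer}
c\,\|f(-\Delta_Z-|\lambda|^2)\|_{p\to r}\leq\|f(H)P_\cO\|_{p\to r}\leq c^{-1}\|f(-\Delta_Z-|\lambda|^2)\|_{p\to r}\;,
\end{equation}
the outer norms being taken on $Z$. In particular $\|\rme^{-tH}P_\cO\|_{1\to\infty}$ is comparable to $|t|^{-d/2}\rme^{|\lambda|^2\Re t}$ for $\Re t\geq0$, $t\neq0$.

(ii) $\Omega$ and $\Omega^{-1}$ are bounded in $L^p$ for $1<p<\infty$. Unless all couplings vanish, both are unbounded for $p=1$ and for $p=\infty$.
\end{theorem}

In particular the projections $P_\cO$ are bounded even on $L^1$ and $L^\infty$, where $\Omega$ is not.

\section{Construction of the eigenfunctions}\label{S eigen}

In the following, $\lesssim$ is an inequality up to a constant independent of positions and momenta, and $\epsilon>0$ is a constant which may decrease from line to line.

\subsection{The Bethe ansatz in matrix form}

By a \textit{module} we mean a finite dimensional Hilbert space with a unitary action of $W$ and skew-adjoint operators $D(\xi)$, linear in $\xi\in V$, such that $wD(\xi)w^{-1}=D(w\xi)$ and such that the operators
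\begin{equation}
X_C(\xi)=D(\xi)-K_C(\xi)\;,\qquad\xi\in V\;,
\end{equation}
commute for one, hence for every, chamber $C$. Their joint eigenvalues $\xi\mapsto\mu\cdot\xi$ are the \textit{weights} $\mu$. One has $X_C(\xi)^*=-X_{-C}(\xi)$. Every module is an orthogonal sum of irreducible ones.

Let $\alpha$ be a simple root of $C$, $s=s_\alpha$ and $X=X_C$. Since $K_{sC}(\xi)=K_C(\xi)-\kappa_\alpha(\alpha\cdot\xi)s$, the equivariance of $D$ gives
\begin{equation}\label{cross1}
X(\xi)\,s=s\,X(s\xi)-\kappa_\alpha\,\alpha\cdot\xi\;.
\end{equation}
By induction on the degree for polynomials $p$, and then for entire functions,
\begin{equation}\label{cross}
p(X)\,s=s\,(p\circ s)(X)-\kappa_\alpha\,p_\alpha(X)\;,\qquad p_\alpha(\Lambda)=\frac{p(\Lambda)-p(s\Lambda)}{\alpha\cdot\Lambda}\;.
\end{equation}
Hence $p(X)$ commutes with $W$ if $p$ is $W$-invariant. We say that the module has \textit{central character} $\Lambda$ if $p(X)=p(\Lambda)$ for all such $p$. Its weights then lie in $W\Lambda$. Irreducible modules have a central character by Schur's lemma.

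We set
\begin{equation}
\Phi(x)=\exp\Big(D(x)-\frac14\sum_{\alpha\in R}\kappa_\alpha|\alpha\cdot x|\,s_\alpha\Big)\;.
\end{equation}
Then $\Phi(x)=\rme^{X_C(x)}$ on $\overline C$, $\Phi(x)^*=\Phi(-x)$ and $\Phi(wx)=w\Phi(x)w^{-1}$. Let $\ell$ be a $W$-invariant linear form on a module with central character $\Lambda$. The function $f=\ell\,\Phi(\cdot)u$ is continuous and satisfies $\Delta f=(\Lambda\cdot\Lambda)f$ in the chambers. Since $X_C(\alpha)-X_{sC}(\alpha)=-2\kappa_\alpha s$, it also satisfies the jump condition of (\ref{H}),
\begin{equation}\label{jump}
\partial_\alpha f\big|_{\alpha\cdot x=0^+}-\partial_\alpha f\big|_{\alpha\cdot x=0^-}=-2\kappa_\alpha f\;.
\end{equation}

\begin{lemma}\label{L spherical}
For entire $p$, the function $L_\Lambda(p)=|W|^{-1}\sum_wc_C(w\Lambda)p(w\Lambda)$ is entire in $\Lambda$, and $L_\Lambda(1)=1$. If $v,v'$ are $W$-invariant vectors of a module with central character $\Lambda$, then
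\begin{equation}\label{spherical}
\langle v',p(X_C)v\rangle=\langle v',v\rangle\,L_\Lambda(p)\;.
\end{equation}
\end{lemma}

\begin{proof}
The product of $L_\Lambda(p)$ with $\prod_{\alpha\in R_C^+}\alpha\cdot\Lambda$ is entire and antisymmetric, so $L_\Lambda(p)$ is entire. For $p=1$ it is a polynomial tending to $1$ along generic rays, hence equal to $1$.

It suffices to prove (\ref{spherical}) for polynomials. Both sides agree if $p$ is $W$-invariant. Moreover both sides, as linear forms $L$ in $p$, satisfy
\begin{equation}\label{Lrel}
L\big((\alpha+\kappa_\alpha)\,r\big)=0\qquad\text{for $\alpha$ simple and $r=r\circ s_\alpha$}\;,
\end{equation}
where $\alpha$ is viewed as a linear function. For the left side this follows from (\ref{cross}). For the right side it holds because $(\alpha+\kappa_\alpha)c_C$ is odd under $s_\alpha$. With $r=p_\alpha$, (\ref{Lrel}) reads $L(p)-L(p\circ s_\alpha)=-\kappa_\alpha L(p_\alpha)$. Thus, if the difference of the two forms vanishes in degrees below $k$, it is $W$-invariant in degree $k$. It then vanishes in degree $k$ by averaging.
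\end{proof}

By (\ref{cross}), every word in the $w$ and $D(\xi)$ can be written as $\sum_wp_w(X_C)w$, with polynomials $p_w$ independent of the module. Its expectation in an invariant unit vector therefore depends only on the central character. Consequently, \textit{two irreducible modules with the same central character and with invariant unit vectors $v,v'$ are intertwined by a unique map sending $v$ to $v'$, and this map is unitary.}

\subsection{Bound states}

\begin{lemma}\label{L bound}
Assume that $R$ spans $V$. For each channel $a=(\{0\},\lambda)$, the space $\cB_a$ with $D=\cD$ is an irreducible module with central character $\lambda$, on which $H=-|\lambda|^2$ and
\begin{equation}\label{evaluation}
u(x)=(\Phi(x)u)(0)\;.
\end{equation}
Every weight of $X_C$ is real and is negative on $\overline C\setminus\{0\}$. The roots with $\alpha\cdot\lambda=\kappa_\alpha$ span $V$. The spaces $\cB_a$ are mutually orthogonal, and every finite dimensional eigenspace of $H$ is a sum of some of them.
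\end{lemma}

\begin{proof}
The $\cD(\xi)$ are equivariant and skew-symmetric on $H^1(V)$. By Proposition \ref{P app}, they preserve the eigenspaces of $H$, and an eigenfunction is determined by its restriction to $C$. On $C$ one has $X_C(\xi)f=\partial_\xi f$. Hence the $X_C(\xi)$ commute on each eigenspace.

Let $\cB$ be a finite dimensional invariant subspace of an eigenspace, hence a module. The linear form $u\mapsto(\rme^{-X_C(x)}u)(x)$ on $\cB$ has zero derivative in $x\in C$. By continuity across the walls, it is the same for adjacent chambers, hence for all. This proves (\ref{evaluation}) on $\cB$. An eigenvector $u$ of weight $\mu$ equals $u(0)\rme^{\mu\cdot x}\neq0$ on the simplicial cone $C$. Square integrability forces $\Re\mu<0$ on $\overline C\setminus\{0\}$.

If $\alpha$ is simple and $\alpha\cdot\mu\neq\pm\kappa_\alpha$, then $(\alpha\cdot\mu)s_\alpha u+\kappa_\alpha u$ is nonzero, and it has weight $s_\alpha\mu$ by (\ref{cross1}). Suppose that $\zeta\in V\setminus\{0\}$ is orthogonal to all roots with $\alpha\cdot\mu=\pm\kappa_\alpha$. Whenever $\alpha$ is simple and $\alpha\cdot\zeta<0$, the pair $(s_\alpha\mu,s_\alpha\zeta)$ has the same properties as $(\mu,\zeta)$. Finitely many such steps bring $\zeta$ into $\overline C$ without changing $\mu\cdot\zeta$. Hence $\Re\mu\cdot\zeta<0$. The same applies to $-\zeta$, a contradiction. So the roots with $\alpha\cdot\mu=\kappa_\alpha$ span $V$, and $\mu$ is real.

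If $\cB$ is irreducible, its central character $\lambda$ is therefore real. By (\ref{evaluation}), evaluation at $0$ is the scalar product with a nonzero invariant vector. By (\ref{spherical}), this vector is a multiple of $\varphi_\lambda$. Hence $a=(\{0\},\lambda)$ is a channel and $\cB=\cB_a$.

Conversely, let $\varphi_\lambda\in L^2$. On $C$ it is an exponential polynomial. Its derivatives are linear combinations of its translates by vectors of $C$, so they are in $L^2(C)$. It satisfies (\ref{jump}), by (\ref{Lrel}) with $r(\Lambda)=\rme^{\Lambda\cdot x}$ and $x$ on the wall. Thus $H\varphi_\lambda=-|\lambda|^2\varphi_\lambda$. The space $\cB_a=\mathbb C[X_C]\varphi_\lambda$ is finite dimensional and has central character $\lambda$, as one sees by restricting to $C$. By (\ref{spherical}) its invariant vectors are multiples of the cyclic vector $\varphi_\lambda$, so it is irreducible. Spaces with different central characters are orthogonal by Schur's lemma.
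\end{proof}

Applied to $(Z^\perp,R_Z)$, the lemma proves Proposition \ref{P bound}, except for the claim that the $\cB_a$ span the point spectral subspace. That claim is proved in Section \ref{SS complete} and is not used before.

\subsection{Scattering matrices}

Let $G$ be a face with span $Y$, and $\cN$ a module of the subsystem $(V,R_Y)$. We define $\mathrm{Ind}_G\,\cN=\mathbb C[W]\otimes_{W_Y}\cN$, with
\begin{equation}
D(\xi)(w\otimes u)=w\otimes D(w^{-1}\xi)u+K_{wG}(\xi)\,w\otimes u\;.
\end{equation}
This is well defined and equivariant because $W_Y$ fixes $G$. For $\alpha\in R_{wG}^+$, the last term maps the block of $w$ to that of $s_\alpha w$ by $\frac12\kappa_\alpha(\alpha\cdot\xi)s_\alpha$. It maps back with the opposite sign, since $\alpha$ is negative on $s_\alpha wG$. Hence $D(\xi)$ is skew-adjoint. If $G\subset\overline C$, then $K_C=K_G+K_C^Y$, so the inclusion $\iota u=1\otimes u$ satisfies
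\begin{equation}\label{iota}
X_C(\xi)\,\iota=\iota\,X_C^Y(\xi)\;.
\end{equation}
The commutators of the $X_C(\xi)$ thus vanish on $\iota\cN$. From (\ref{cross1}) one gets $[X_C(\xi),X_C(\xi')]s=s[X_C(s\xi),X_C(s\xi')]$ for simple reflections, so they vanish everywhere. Therefore $\mathrm{Ind}_G\,\cN$ is a module. By (\ref{iota}), it inherits the central character of $\cN$.

In particular, (\ref{DF}) defines a module $\cM_F(q)$ on $\cM_a$, with central character $\Lambda=\lambda+\rmi q$ and with $\Phi(x)=\rme^{A_F(x;q)}$. We record three properties.

First, if $G\subset\overline F$, then $K_F=K_G+K_F^Y$ and
\begin{equation}\label{stages}
\cM_F(q)=\mathrm{Ind}_G\,\cM_F^Y(q)\;.
\end{equation}

Second, the map
\begin{equation}\label{transport}
w'\otimes u\mapsto w'w^{-1}\otimes wu
\end{equation}
is a unitary isomorphism from the module of $(a,F,q)$ onto that of $(wa,wF,wq)$. It preserves $\ell$ and does not depend on $q$.

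Third, for any chamber $C$, the restriction of $X_C(\xi)$ to the block of $w$ is
\begin{equation}\label{triangular}
\rmi\,wq\cdot\xi+T_w(\xi)-\sum_{\alpha\in R_C^+\cap R_{-wF}^+}\kappa_\alpha(\alpha\cdot\xi)s_\alpha\;,
\end{equation}
where $T_w(\xi)$ is the operator $X_C^{wZ}(\xi)$ of $\cB_{wa}$. Fix $b\in F$ and $b'\in C$. Each reflection in the last sum strictly increases $wb\cdot b'$, so this sum is strictly block triangular. By Lemma \ref{L bound}, the weights of $T_w$ are real, and
\begin{equation}\label{Tw}
T_w(\xi)=0\ \text{ if }\xi\in wZ\;,\qquad\operatorname{spec}T_w(\xi)\subset(-\infty,0)\ \text{ if }\xi\in\overline C\setminus wZ\;.
\end{equation}

The dependence on $q$ will be measured in the algebra $\cA$ of scalar or matrix valued functions
\begin{equation}
h(q)=\int_Z\rme^{\rmi q\cdot z}\,m(\rmd z)\;,\qquad\|h\|_\cA=\int_Z\rme^{\eta|z|}\,|m|(\rmd z)<\infty\;,
\end{equation}
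where $\eta>0$ is sufficiently small. The norm is submultiplicative and controls the supremum of each derivative of $h$. By partial fractions, a rational function of one linear form in $q$ which is bounded on the real axis belongs to $\cA$ for small $\eta$. Only finitely many such functions will occur.

\begin{lemma}\label{L S}
For regular $q$, the module $\cM_F(q)$ is irreducible. For faces $F,F'$ spanning $Z$, there is a unique intertwiner $S_{F',F}(q):\cM_F(q)\to\cM_{F'}(q)$ with $\ell S_{F',F}=\ell$. It is unitary and extends to an element of $\cA$.
\end{lemma}

\begin{proof}
Take $C$ with $F\subset\overline C$. By (\ref{triangular}), the weights coming from the block of $w$ have imaginary part $wq$, which differs from $q$ unless $w\in W_Z$. With (\ref{iota}), this shows that $1\otimes\cB_a$ is the sum of the generalized weight spaces with imaginary part $q$. An operator commuting with the module preserves this space. It is scalar there by Lemma \ref{L bound}, and hence scalar everywhere. This proves irreducibility. Existence, uniqueness and unitarity of $S_{F',F}$ follow from the remark after Lemma \ref{L spherical}, with $v=\ell^*/\|\ell^*\|$.

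By uniqueness $S_{F'',F'}S_{F',F}=S_{F'',F}$. We may thus assume that $F$ and $F'$ are adjacent along a face $G$ whose span $Y$ is a hyperplane of $Z$. By (\ref{stages}),
\begin{equation}\label{adjacent}
S_{F',F}=1\otimes S_{F',F}^Y\;.
\end{equation}
The component of $q$ in $Y$ only adds a scalar to $D^Y$. So $S_{F',F}^Y$ is the unique solution of a linear system whose coefficients are affine in the single coordinate of $q$ normal to $Y$. It is rational in this coordinate by Cramer's rule, and bounded because it is unitary.
\end{proof}

\subsection{Expansion at infinity}

We fix a channel $a$ and a face $F$ spanning $Z$, and introduce
\begin{equation}
\tau_F(q)=\frac1{c_F(\lambda+\rmi q)}\;,\qquad\Psi_a(x;q)=\tau_F(q)\,\ell\,\Phi(x)\;.
\end{equation}
Thus $\Psi_a$ is a row vector of eigenfunctions.

Let $C$ be any chamber and $G\subset\overline C$ a face with span $Y$. Let $W(G)$ be a set of representatives of the cosets $W_Yw$ with $Y\subset wZ$. Suppose that $w\in W(G)$ and that $w'q-wq\perp Y$ for all $q\in Z$. For $\xi\in Y$, the projection of $w'^{-1}\xi$ onto $Z$ is then $w^{-1}\xi$, which has the same length. Hence $w'^{-1}\xi=w^{-1}\xi$, that is, $w'\in W_Yw$. It follows that for $q$ outside finitely many proper subspaces of $Z$,
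\begin{equation}\label{generic}
w'q-wq\perp Y\quad\Longleftrightarrow\quad w'\in W_Yw\;.
\end{equation}
We call $q$ \textit{generic} if it is regular and (\ref{generic}) holds for all $G$ and $w\in W(G)$. For such $q$, let $\Pi_{G,w}(q)$ be the spectral projection of the family $X_C(\xi)$, $\xi\in Y$, for the joint eigenvalue $\rmi\,wq\cdot\xi$. Identities proved for generic $q$ are extended to $Z$ by continuity.

\begin{lemma}\label{L constant}
(i) The functions $\tau_F$ and $\tau_F/\tau_{F'}$ belong to $\cA$, and $|\tau_F|^2=\rho_a$.

(ii) One has $\tau_F\Pi_{G,w}\in\cA$, and $X_C(\xi)=\rmi\,wq\cdot\xi$ on the range of $\Pi_{G,w}$ for $\xi\in Y$. There is $B_w\in\cA$, depending on $G$ but not on $C$, with $B_wB_w^*=1$ and
\begin{equation}\label{constant}
\Psi_a(x;q)\,\Pi_{G,w}(q)=\Psi_{wa}^Y(x;wq)\,B_w(q)\;,\qquad x\in\overline C\;.
\end{equation}
Here $\Psi_{wa}^Y$ is formed with the face $wF$.
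\end{lemma}

\begin{proof}
By (\ref{transport}) we may take $w=1$, so that $Y\subset Z$. Let $F_\pm$ be the face containing $\pm g+\epsilon b$, for $g\in G$, $b\in F$ and small $\epsilon$. Both faces span $Z$ and lie in the same face of $R_Y$ as $F$. By (\ref{stages}), $\cM_{F_\pm}(q)=\mathrm{Ind}_{\pm G}\,\cN$ with $\cN=\cM_F^Y(q)$. Set
\begin{equation}\label{IB}
I=S_{F,F_+}\,\iota:\cN\to\cM_F(q)\;,\qquad B=\iota^*S_{F_-,F}:\cM_F(q)\to\cN\;.
\end{equation}
Then $I^*I=BB^*=1$ and $\ell I=\ell^Y$. Both maps commute with $W_Y$ and intertwine $X_C$ with $X_C^Y$. For $I$ this is (\ref{iota}). For $B$ it is the adjoint of (\ref{iota}) written for $-G$ and $-C$.

For $\xi\in Y$ one has $X_C^Y(\xi)=\rmi q\cdot\xi$. By (\ref{triangular}) and (\ref{generic}), $\Pi=\Pi_{G,1}$ has rank $\dim\cN$. Hence $I$ and $\Pi$ have the same range, and $B=B\Pi$. Since $\cN$ is irreducible, $BI$ is a scalar $\theta$. It follows that
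\begin{equation}\label{theta}
IB=IBII^*\Pi=\theta\,\Pi\;.
\end{equation}

To find $\theta$, we take the expectation of (\ref{theta}) in $v=\ell^*/\|\ell^*\|$. The left side gives $\|\iota^*v\|^2=|W_Y|/|W|$. On the right side, $\Pi=p(X_C)$ for a polynomial $p$ which equals $1$ to high order on $W_Y\Lambda$ and $0$ to high order on the rest of $W\Lambda$. As $\Lambda'\to\Lambda$ along a generic line,
\[
L_{\Lambda'}(p)=\frac1{|W|}\sum_{w'\in W_Y}c_G(\Lambda')\,c_C^Y(w'\Lambda')+o(1)=\frac{|W_Y|}{|W|}\,c_G(\Lambda)+o(1)\;.
\]
Lemma \ref{L spherical} then gives $\theta=1/c_G(\Lambda)$.

For $G=F$ one has $F_\pm=\pm F$, and the result reads
\begin{equation}\label{transmission}
\tau_F=\iota^*S_{-F,F}\,\iota\;.
\end{equation}
Thus $\tau_F\in\cA$ and $\overline{\tau_F}=\tau_{-F}$, so that $|\tau_F|^2=\tau_F\tau_{-F}=\rho_a$. For adjacent faces, $\tau_F/\tau_{F'}$ is a rational function of one linear form, of modulus one. This proves (i).

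For general $G$ one has $c_{F_+}=c_Gc_F^Y$. Hence (\ref{theta}) becomes $\tau_F\Pi=\tau_F^Y\,IB_1$ with $B_1=(\tau_F/\tau_{F_+})B$. Multiplying on the left by $\ell\,\Phi(x)$ gives (\ref{constant}).
\end{proof}

By (\ref{transmission}), $\rho_a$ is the probability that all clusters pass through one another unchanged. When $\dim G=d$, one has $Y=wZ$ and $B_w$ maps $\cM_a$ to $\cB_{wa}$. By (\ref{evaluation}), Eq.~(\ref{constant}) then reduces to
\begin{equation}\label{top}
\Psi_a(x;q)\,\Pi_{G,w}(q)\,u=\rme^{\rmi wq\cdot x}\,(B_w(q)u)(x)\;,\qquad u\in\cM_a\;.
\end{equation}

Let $\alpha_i$ be the simple roots of $C$, and $\omega_i$ the dual basis of the span of $R$. For $x\in\overline C$, set $x_i=\alpha_i\cdot x\geq0$. The faces $G\subset\overline C$ are in bijection with the index sets $J(G)=\{i:\alpha_i\perp G\}$. We write $x_G=x-\sum_{i\in J(G)}x_i\omega_i\in\overline G$. Let $X_i=X_C(\omega_i)$, and let $\Pi_i$ be its spectral projection for the purely imaginary eigenvalues. The next lemma is the central estimate.

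\begin{lemma}\label{L expansion}
For $r\geq0$ one has $\|\rme^{rX_i}(1-\Pi_i)\|_\cA\lesssim\rme^{-\epsilon r}$. For $x\in\overline C$,
\begin{equation}\label{expansion}
\tau_F\,\Phi(x)=\sum_{G\subset\overline C}\ \sum_{w\in W(G)}\rme^{\rmi q\cdot w^{-1}x_G}\,h_{G,w}(x;q)\;,\qquad\|h_{G,w}(x;\cdot)\|_\cA\lesssim\rme^{-\epsilon|x-x_G|}\;,
\end{equation}
where $w^{-1}x_G\in Z$. If $\dim G=d$, the term $(G,w)$ equals $\tau_F\Phi(x)\Pi_{G,w}$.
\end{lemma}

\begin{proof}
By (\ref{triangular}), $X_i=X_i^0+N$, with $X_i^0$ block diagonal and $N$ strictly block triangular and independent of $q$. Define
\[
\cG(r)=\rme^{rX_i}(1-\Pi_i)\ \text{ for }r\geq0\;,\qquad\cG(r)=-\rme^{rX_i}\Pi_i\ \text{ for }r<0\;,
\]
and define $\cG^0$ in the same way from $X_i^0$. By (\ref{Tw}), there is $\epsilon_0>0$ such that $\|\rme^{rT_w(\omega_i)}\|\lesssim\rme^{-2\epsilon_0r}$ for $r\geq0$ whenever $\omega_i\notin wZ$. On the other blocks $T_w(\omega_i)=0$. The factor $\rme^{\rmi r\,wq\cdot\omega_i}$ has norm at most $\rme^{\eta|r\omega_i|}$ in $\cA$. Thus, for $\eta|\omega_i|<\epsilon_0$, the function $\rme^{\epsilon_0r}\|\cG^0(r)\|_\cA$ is bounded and integrable on $\mathbb R$.

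On the line $\Re z=-\epsilon_0$, the two-sided Laplace transforms of $\cG$ and $\cG^0$ are $(z-X_i)^{-1}$ and $(z-X_i^0)^{-1}$. The resolvent expansion in $N$ terminates, so $\cG$ is a finite sum of convolutions $\cG^0*N\cG^0*\cdots*N\cG^0$. Hence $\rme^{\epsilon_0r}\|\cG(r)\|_\cA$ is bounded, which is the first claim.

For generic $q$, (\ref{Tw}) and (\ref{generic}) give $\prod_{i\notin J(G)}\Pi_i=\sum_{w\in W(G)}\Pi_{G,w}$. We multiply $\tau_F\Phi(x)$ by $1=\prod_i(\Pi_i+(1-\Pi_i))$ and expand the product. By Lemma \ref{L constant}(ii), this yields (\ref{expansion}) with
\[
h_{G,w}=\tau_F\Pi_{G,w}\prod_{i\in J(G)}\rme^{x_iX_i}(1-\Pi_i)\;.
\]
If $\dim G=d$ and $i\in J(G)$, then $\omega_i\notin Y=wZ$, so $\Pi_i\Pi_{G,w}=0$. This gives the last claim.
\end{proof}

We say that a function of $q$, depending on $x$, is \textit{localized at} $y\in V$ if it is the Fourier transform of a measure $m$ on $Z$ with $\int\rme^{\epsilon|z-y|}|m|(\rmd z)\lesssim1$. This property is preserved under multiplication by a fixed element of $\cA$. The term $(G,w)$ of (\ref{expansion}) is localized at $w^{-1}x$. In particular
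\begin{equation}\label{mx}
\tau_F\,\Phi(x)=\int_Z\rme^{\rmi q\cdot z}\,m_x(\rmd z)\;,\qquad\sup_{x\in V}|m_x|(Z)<\infty\;,
\end{equation}
and $\Psi_a(x;q)$ is bounded on $V\times Z$.

\section{Summation over the Bethe eigenstates}\label{S sum}

\subsection{Wave packets}

For a Schwartz function $g:Z\to\cM_a$, let
\begin{equation}
U_ag(x)=(2\pi)^{-d/2}\int_Z\rmd q\;\Psi_a(x;q)\,\hat g(q)\;.
\end{equation}
Functions of $q$ are identified with the corresponding Fourier multipliers.

\begin{lemma}\label{L U}
$U_a$ and $U_a^*$ are bounded in $L^p$, uniformly in $1\leq p\leq\infty$. For bounded Borel $f$, one has $f(H)U_a=U_af(E_a)$.
\end{lemma}

\begin{proof}
Since $U_ag(wx)=U_a(w^{-1}g)(x)$, it suffices to estimate $U_ag$ on one chamber $C$. We choose it with $F\subset\overline C$.

We begin with a local bound. For $\xi\in V$, let $\Gamma g(\xi)=(2\pi)^{-d/2}\int\rmd q\,\rme^{X_C(\xi)}\hat g(q)$. We claim that, for every ball $Q\subset V$ centered at $0$,
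\begin{equation}\label{local}
\|\Gamma g\|_{L^p(Q)}\lesssim\|g\|_{L^p(Q\cap Z)}\;.
\end{equation}
Take $g=hu$ with $h$ scalar. If $u\in1\otimes\cB_a$, then by (\ref{iota}) $\Gamma g(\xi)$ is $h(\xi)$ times a fixed continuous function, and (\ref{local}) holds. For a simple reflection $s=s_\alpha$ and any $u\in\cM_a$, (\ref{cross}) gives
\[
\Gamma(h\,su)(\xi)=s\,\Gamma(hu)(s\xi)-\kappa_\alpha\int_0^{\alpha\cdot\xi}\rmd r\;\Gamma(hu)(\xi-r\alpha)\;.
\]
This is an integral-reflection operator as in \cite{GS}. It is bounded on $L^p(Q)$, since the segment from $\xi$ to $s\xi$ stays in $Q$. By induction on the length of $w$, (\ref{local}) holds on every block $w\otimes\cB_a$.

Now tile $\overline C$ by translates $x+Q_0$ of a parallelepiped $Q_0\subset\overline C\cap Q$, with $x$ running over the points of a lattice in $\overline C$. For $\xi\in Q_0$ one has $\Phi(x+\xi)=\rme^{X_C(\xi)}\Phi(x)$, so that
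\[
U_ag(x+\xi)=\ell\,\Gamma g_x(\xi)\;,\qquad g_x(z)=\int_Zm_x(\rmd z')\,g(z+z')\;.
\]
By (\ref{local}) and the localization of the terms of (\ref{expansion}),
\[
\|U_ag\|_{L^p(x+Q_0)}\lesssim\sum_{w\in W}\sum_{Q'}\rme^{-\epsilon\operatorname{dist}(Q',w^{-1}x)}\,\|g\|_{L^p(Q')}\;,
\]
where the $Q'$ are unit cubes tiling $Z$. The coefficients have bounded sums over $Q'$ and over $x$. Schur's test gives the bound on $U_a$, and duality gives the bound on $U_a^*$.

If $\hat g\in C_c^\infty$, the derivatives of $U_ag$ in a chamber are again wave packets, hence square integrable. Since $U_ag$ satisfies (\ref{jump}), Proposition \ref{P app}(i) gives $HU_ag=U_aE_ag$. Such $g$ form a core for $E_a$, and the last claim follows.
\end{proof}

By (\ref{psi}) and Lemma \ref{L S}, with $\iota u=1\otimes u$,
\begin{equation}\label{OmegaU}
\Omega_a=U_a\sum_{F'}\frac{\tau_{F'}}{\tau_F}\,S_{F,-F'}\,\iota\;\mathbf 1_{F'}\;,
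\end{equation}
where $F'$ runs over the faces spanning $Z$. Elements of $\cA$ are multipliers on every $L^p$. The indicator $\mathbf 1_{F'}$ is a product of indicators of half-spaces, hence a multiplier for $1<p<\infty$ by the theorem of M.~Riesz. Thus $\Omega_a$ and $\Omega_a^*$ are bounded in $L^p$ for $1<p<\infty$, and $f(H)\Omega_a=\Omega_af(E_a)$.

For $q\in F'$, (\ref{transport}) gives $\psi_{wa}(x;wq,wu)=\tau_{F'}(q)\,\ell\,\rme^{A_{-F'}(x;q)}(w\otimes u)$. We sum over $w\in W$ and over an orthonormal basis of $\cB_a$, and obtain
\begin{equation}\label{average}
\frac1{|W|}\sum_{w,u}\psi_{wa}(x;wq,wu)\,\overline{\psi_{wa}(y;wq,wu)}=\frac{|W_Z|}{|W|}\,\Psi_a(x;q)\Psi_a(y;q)^*\;.
\end{equation}
Here $\Psi_a(x;q)\Psi_a(y;q)^*=\rho_a\,\ell\,\Phi(x)\Phi(-y)\ell^*$ does not depend on $F$, by Lemma \ref{L S}. Hence the right sides of (\ref{prop1}) and (\ref{prop2}) are equal. Moreover, for $a\in\cO$,
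\begin{equation}\label{fP}
f(H)P_\cO=\nu^{-1}\,U_af(E_a)U_a^*\;,\qquad\nu=\frac{|W|}{|\cO|\,|W_Z|}\;.
\end{equation}
The integer $\nu$ is the number of cosets $W_Zw$ with $wa=a$.

\subsection{Orthogonality}

Let $d>0$, $u\in\cB_a$ and $\hat g\in C_c^\infty(F')$ for a face $F'$ spanning $Z$. The products $ug$ span a dense subspace of $L^2(Z;\cB_a)$. We show that
\begin{equation}\label{Moller}
\big\|\rme^{-\rmi tH}\Omega_a(ug)-\rme^{-\rmi tH^Z}(ug)\big\|_2\to0\qquad\text{as }t\to+\infty\;.
\end{equation}
Choose $F=-F'$. Then $\rme^{-\rmi tH}\Omega_a(ug)$ is the wave packet with amplitude $\rme^{-\rmi tE_a}(\tau_{F'}/\tau_F)\,\hat g\,\iota u$. In each chamber we insert (\ref{expansion}). The term $(G,w)$ is an oscillatory integral with phase $q\cdot z-t|q|^2$, where $z=w^{-1}x_G$. Each derivative of its amplitude is $O(\rme^{-\epsilon|x-x_G|})$. Apart from this factor, the integral is $O(t^{-d/2})$ by stationary phase. It is $O((t+|z|)^{-k})$ for every $k$ when $z/2t$ stays away from the support of $\hat g$. There are three cases.

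If $\dim G<d$, the squared $L^2$ norm of the term is $O(t^{\dim G-d})$, which tends to zero.

If $\dim G=d$ and $G\neq wF'$, then $z$ lies in the closed cone $w^{-1}\overline G$, which does not meet $F'$. The term again tends to zero.

If $G=wF'$, then after the identification (\ref{transport}) the face $F_-$ in (\ref{IB}) is $-G=wF$. Thus $B_w$ is $\tau_F/\tau_{F'}$ times the orthogonal projection onto the block of $w$. It annihilates $\iota u$ unless $w\in W_Z$, in which case $G=F'$. By (\ref{top}), the term then equals $\rme^{-\rmi tH^Z}(ug)$.

Up to $o(1)$, we are left with the restriction of $\rme^{-\rmi tH^Z}(ug)$ to the union of the closed chambers containing $F'$. This union contains a conical neighborhood of the support of $\hat g$. The free packet $\rme^{-\rmi tH^Z}(ug)=u\,\rme^{-\rmi tE_a}g$ concentrates in any such neighborhood. This proves (\ref{Moller}).

Hence $\Omega_a$ is the wave operator, and it is isometric. Free packets of different channels become orthogonal. For equal flats this follows from Lemma \ref{L bound}, and for different flats they concentrate in disjoint cones. For $d=0$, $\Omega_a$ is the inclusion of $\cB_a$, by (\ref{evaluation}). Its range consists of eigenfunctions, while $H$ is absolutely continuous on the ranges with $d>0$. Therefore $\Omega$ is an isometry.

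\subsection{Completeness}\label{SS complete}

We prove that $\Omega$ is onto by induction on the rank of $R$. For $R=\emptyset$ this is Fourier inversion. The free motion along $R^\perp$ factors out, so in the induction step we may assume that $R$ spans $V$.

Let $P$ be the orthogonal projection onto the sum of the ranges of the $\Omega_a$ with $d>0$. The operator $(1-P)\rme^{-H}$ is positive. By (\ref{fP}) and Proposition \ref{P app}(iii), it has a continuous kernel $k$, with
\begin{equation}\label{k}
k(x,x)=\langle x|\rme^{-H}|x\rangle-\sum_{a:\,d>0}\frac{|W_Z|}{|W|}\,j_a(x)\;,\qquad j_a(x)=\int_Z\frac{\rmd q}{(2\pi)^d}\,\rme^{-E_a(q)}\,\|\Psi_a(x;q)\|^2\;.
\end{equation}
We claim that $k(x,x)\lesssim\rme^{-\epsilon|x|}$.

Let $x\in\overline C$, and choose $i$ with $x_i$ maximal, so that $x_i\geq\epsilon|x|$. Let $G$ be the ray through $\omega_i$, and $Y=\mathbb R\omega_i$. In the closed cone where $x_i$ is maximal, the stabilizer of every nonzero point is contained in $W_Y$. By compactness,
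\begin{equation}\label{far}
|x-wx|\geq\epsilon|x|\qquad\text{for }w\notin W_Y\;.
\end{equation}
In particular, $x$ is at distance at least $\epsilon|x|/2$ from the mirrors of $R\setminus R_Y$. Proposition \ref{P app}(iii) gives
\begin{equation}\label{FKcompare}
\langle x|\rme^{-H}|x\rangle=\langle x|\rme^{-H^Y}|x\rangle+O(\rme^{-\epsilon|x|})\;.
\end{equation}

On the other hand, $\Psi_a(x;q)(1-\Pi_i)=\Psi_a(x-x_i\omega_i;q)\,\rme^{x_iX_i}(1-\Pi_i)$ is $O(\rme^{-\epsilon|x|})$, uniformly in $q$, by Lemma \ref{L expansion}. Since $\Pi_i=\sum_{w\in W(G)}\Pi_{G,w}$, Lemma \ref{L constant} yields
\begin{equation}\label{asympt}
\Psi_a(x;q)=\sum_{w\in W(G)}\Psi_{wa}^Y(x;wq)\,B_w(q)+O(\rme^{-\epsilon|x|})\;.
\end{equation}
By Lemma \ref{L expansion} for the subsystem, the term $w$ is a finite sum of functions localized at points $\sigma^{-1}x$, $\sigma\in W_Yw$.

We insert (\ref{asympt}) into $j_a$. Two functions localized at $y$ and $y'$, with measures $m$ and $m'$, contribute at most a constant times
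\[
\iint\rme^{-|z-z'|^2/4}\,|m|(\rmd z)\,|m'|(\rmd z')\lesssim\rme^{-\epsilon|y-y'|}\;.
\]
By (\ref{far}), the cross terms $w\neq w'$ are therefore $O(\rme^{-\epsilon|x|})$. Since $B_wB_w^*=1$, the diagonal terms equal $j_{wa}^Y(x)$, which depends only on the coset $W_Yw$. Up to $O(\rme^{-\epsilon|x|})$, the sum in (\ref{k}) is thus
\[
\sum_a\frac{|W_Z|}{|W|\,|W_Y|}\sum_{w\in W:\;wZ\supset Y}j_{wa}^Y(x)=\sum_{a:\;Z\supset Y}\frac{|W_Z|}{|W_Y|}\,j_a^Y(x)=\langle x|\rme^{-H^Y}|x\rangle\;.
\]
The last equality is the induction hypothesis, because the channels of $(V,R_Y)$ are exactly the channels with $Z\supset Y$. Together with (\ref{FKcompare}), this proves the claim.

A positive operator whose kernel is continuous and integrable on the diagonal is of trace class. Hence $H$ has discrete spectrum on the range of $1-P$. It has no eigenvector in the range of $P$. Its eigenspaces are therefore finite dimensional and span the range of $1-P$. By Lemma \ref{L bound}, they are sums of spaces $\cB_a$ with $d=0$. So $\Omega$ is onto. Applied to $(Z^\perp,R_Z)$, this also completes the proof of Proposition \ref{P bound}.

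Eqs.~(\ref{prop1}) and (\ref{prop2}) now follow from (\ref{average}) and (\ref{fP}). By (\ref{mx}), the term $a$ of (\ref{prop2}) equals
\begin{equation}\label{realtime}
\frac{|W_Z|}{|W|}\,\frac{\rme^{t|\lambda|^2}}{(4\pi t)^{d/2}}\iint\rme^{-|z-z'|^2/4t}\;\ell\,m_x(\rmd z)\,m_y(\rmd z')^*\ell^*\;.
\end{equation}
For $\Re t\geq0$, $t\neq0$, the double integral converges absolutely, is uniformly bounded, and is continuous in $t$. By dominated convergence and the strong continuity of $\rme^{-tH}$, the sum of the terms (\ref{realtime}) is the kernel of $\rme^{-tH}$ also for $\Re t=0$. Theorem \ref{T2} is proved.

\subsection{Bounds in \texorpdfstring{$L^p$}{Lp}}

The upper bound in (\ref{transfer}) follows from (\ref{fP}) and Lemma \ref{L U}. The boundedness of $\Omega$ and $\Omega^{-1}=\Omega^*$ for $1<p<\infty$ was noted after (\ref{OmegaU}). For the converse statements we translate test functions to infinity.

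Fix $b\in F$, and let $\mathsf T_\sigma$ be the translation by $\sigma b$, with $\sigma\to+\infty$. For fixed $x$ and large $\sigma$, the point $x+\sigma b$ lies in a closed chamber containing $F$. At this point the term $(G,w)$ of (\ref{expansion}) tends to zero unless $F\subset\overline G$. Since $\dim G\leq d$, only $G=F$ remains. Let $u\in\cB_a$ be a unit vector. It decays exponentially by Lemma \ref{L bound}. For a Schwartz function $g$ on $Z$, (\ref{top}) and dominated convergence give
\begin{equation}\label{translate}
\big(U_a^*\mathsf T_\sigma(ug)\big)^{\wedge}(q)=\sum_{w\in W(F):\;wa=a}\rme^{-\rmi\sigma q\cdot w^{-1}b}\,\hat g(wq)\,B_w(q)^*u+o(1)\;,
\end{equation}
uniformly in $q$. The terms with $wa\neq a$ drop out because $\cB_{wa}\perp\cB_a$. The sum has $\nu$ terms, with distinct vectors $w^{-1}b$.

If $f$ has compact support, (\ref{fP}), (\ref{translate}) and the Riemann--Lebesgue lemma imply
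\begin{equation}
\big\langle\mathsf T_\sigma(ug'),\,f(H)P_\cO\,\mathsf T_\sigma(ug)\big\rangle\to\langle g',f(E_a)g\rangle\;.
\end{equation}
This extends to bounded $f$. Indeed $\mathsf T_\sigma(ug)$ is bounded in the form domain $H^1(V)$, so its high energy part is uniformly small. With $r'$ the exponent conjugate to $r$, it follows that
\[
\|f(E_a)\|_{p\to r}\leq\|u\|_p\,\|u\|_{r'}\,\|f(H)P_\cO\|_{p\to r}\;.
\]
This is the lower bound in (\ref{transfer}). The statement on $\rme^{-tH}P_\cO$ follows because $\|\rme^{t\Delta_Z}\|_{1\to\infty}=(4\pi|t|)^{-d/2}$.

Finally, take the free channel and a chamber $F=C$. By (\ref{OmegaU}) and (\ref{translate}), $\mathsf T_{-\sigma}\Omega_a\mathsf T_\sigma$ converges weakly to a Fourier multiplier. Since $B_1=\iota^*S_{-C,C}$, its symbol is
\[
\frac{\tau_{F'}}{\tau_C}\,\iota^*S_{-C,-F'}\,\iota\;,\qquad q\in F'\;.
\]
It equals $1$ on $C$. If the couplings do not all vanish, there is a simple root with $\kappa_\alpha\neq0$. On $s_\alpha C$, the symbol has modulus $|\alpha\cdot q|\,((\alpha\cdot q)^2+\kappa_\alpha^2)^{-1/2}$, by (\ref{adjacent}) and by (\ref{transmission}) for the subsystem $\{\pm\alpha\}$. It therefore jumps across the wall. A multiplier bounded in $L^1$ or $L^\infty$ is the Fourier transform of a finite measure, hence continuous. So $\Omega$ is unbounded for both exponents, and by duality so is $\Omega^{-1}$. Theorem \ref{T3} is proved.

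\section{The special case \texorpdfstring{$W=S_n$}{W=Sn}}\label{S A}

We now deduce Theorem \ref{T1}. The flats correspond to the partitions of $\{1,\ldots,n\}$ into clusters, and $d$ is the number $M$ of clusters. The function $\varphi_\lambda^Z$ factorizes over the clusters.

We use one fact from the bosonic theory. For $m$ particles and $\kappa>0$, the only symmetric eigenfunction of the relative motion is, up to a factor, McGuire's state $\exp(-\frac\kappa2\sum_{j<k}|x_j-x_k|)$. This is contained in Theorem 2 of \cite{PS}, where every term with at least two clusters has continuous relative energy; see also \cite{HO}. Hence each flat carries exactly one channel. On the $j$-th cluster, $\lambda$ has the entries $\kappa(r-\frac{n_j+1}2)$, $r=1,\ldots,n_j$. In particular $|\lambda|^2=e(\vec n)$.

By (\ref{Dunkl}), $\cD^Z(\xi)\varphi_\lambda^Z=0$, so $\cB_a$ is one dimensional. The blocks of $\cM_a$ are labeled by the colorings, and $\ell|\gamma\rangle=\|\varphi_\lambda^Z\|^{-1}$. Let $F$ be the face on which the clusters $1,\ldots,M$ are placed from left to right. Then (\ref{AF}) becomes (\ref{An}).

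For a cluster of size $m$, let $g_1,\ldots,g_{m-1}$ be the gaps between neighboring particles. One has $\sum_{j<k}|x_j-x_k|=\sum_kk(m-k)g_k$. For each of the $m!$ orderings, the Euclidean measure on $\{\sum_jx_j=0\}$ is $m^{-1/2}\prod_k\rmd g_k$. Therefore
\begin{equation}
\|\varphi_\lambda^Z\|^{-2}=\prod_{j=1}^M\frac{\kappa^{n_j-1}(n_j-1)!}{\sqrt{n_j}}\;.
\end{equation}
The Lebesgue measure on $Z$ is $\prod_j\sqrt{n_j}\,\rmd q_j$, and $|q|^2=\sum_jn_jq_j^2$. The sum over flats is the sum over $M$ and $\vec n\in D_{n,M}$ with weight $n!/(M!\prod_jn_j!)$, while $|W_Z|/|W|=\prod_jn_j!/n!$.

It remains to compute $\rho_a$. With $z_{rs}=\rmi(q_j-q_k)+\kappa(r-s-\frac{n_j-n_k}2)$, the contribution of the clusters $j<k$ to (\ref{rho}) telescopes, first in $r$ and then in $s$:
\begin{equation}
\prod_{r=1}^{n_j}\prod_{s=1}^{n_k}\frac{z_{rs}^2}{z_{rs}^2-\kappa^2}=\frac{4(q_j-q_k)^2+\kappa^2(n_j-n_k)^2}{4(q_j-q_k)^2+\kappa^2(n_j+n_k)^2}\;.
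\end{equation}
With these substitutions, (\ref{prop2}) turns into (\ref{main n}) and (\ref{Kn}).

By (\ref{fP}), $\cK_{\vec n}$ is a positive combinatorial multiple of the kernel of $\rme^{-tH}P_\cO$, where $\cO$ is the orbit with cluster sizes $\vec n$. Theorem \ref{T3} and (\ref{realtime}) give (\ref{disp n}) for $\kappa=1$. For general $\kappa>0$, $\cK_{\vec n}(t;x,y)$ is $\kappa^n$ times the kernel with coupling $1$ evaluated at $(\kappa^2t;\kappa x,\kappa y)$. This completes the proof of Theorem \ref{T1}.

\section{Conclusions}

The cluster expansion of the propagator, obtained in \cite{PS} for bosons in imaginary time, holds without symmetry and in real time, for every finite reflection group and all real couplings. Each term has the same mapping properties as a free propagator in lower dimension. The reason is that the transmission amplitude $\tau_F$ cancels all singularities of the spectral projections $\Pi_{G,w}$. What remains is built from bounded rational functions of one variable.

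Two points are left open. For groups other than $S_n$, the channels and the norms of the bound states are determined by a finite computation, and we have not given them in closed form. For attractive couplings, a product formula for the norms, up to a constant factor, is found in \cite{HO}. Furthermore, the proof gives no useful control of $c_n$ in (\ref{disp n}) as $n\to\infty$. Such control would be needed to sum (\ref{main n}) over $n$, as in replica computations.

\appendix
\section{Regularity of the eigenfunctions and of the propagator}\label{App}

\begin{proposition}\label{P app}
(i) Let $f\in H^1(V)$. Near each point lying on at most one mirror, assume that $f$ is smooth up to the mirror from each side and satisfies (\ref{jump}). If $-\Delta f=g$ in the chambers, with $g\in L^2(V)$, then $Hf=g$.

(ii) Every eigenfunction of $H$ has the regularity in (i), and it vanishes identically if it vanishes on one chamber. The $\cD(\xi)$ preserve each eigenspace of $H$.

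(iii) The kernel of $\rme^{-H}$ is continuous. If $x$ is at distance $r$ from the mirrors of $R\setminus R_Y$, then $|\langle x|\rme^{-H}|x\rangle-\langle x|\rme^{-H^Y}|x\rangle|\lesssim\rme^{-\epsilon r^2}$.
\end{proposition}

\begin{proof}
(i) Green's formula gives the weak equation for test functions supported away from the intersections of two mirrors. Such functions are dense in $H^1(V)$, because subspaces of codimension two have zero capacity.

(ii) Let $Hf=Ef$. Near a point lying only on $\alpha^\perp$, the even and odd parts of $f$ under $s_\alpha$ solve a Robin and a Dirichlet problem. So $f$ is smooth from each side and satisfies (\ref{jump}). If it vanishes on one side, then it solves $-\Delta f=Ef$ across the mirror and is analytic there. It then vanishes on the adjacent chamber, and hence on all chambers.

Next we show that $\cD(\xi)f\in H^1(V)$. The Lipschitz function $\Theta(x)=-\frac14\sum_\alpha\kappa_\alpha|\alpha\cdot x|$ satisfies $\Delta\Theta=-\sum_\alpha\kappa_\alpha\delta(\alpha\cdot x)$. Therefore $u=\rme^{-\Theta}f$ is a weak solution of
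\[
-\Delta u=2\nabla\Theta\cdot\nabla u+(|\nabla\Theta|^2+E)u\;,
\]
an equation with bounded coefficients. We apply the interior $H^2$ estimate on unit balls, on which $\Theta$ has bounded oscillation, and sum over the balls. This gives $\rme^\Theta\partial_\xi u\in H^1(V)$. Now
\[
\cD(\xi)f=\rme^\Theta\partial_\xi u+\frac14\sum_{\alpha\in R}\kappa_\alpha(\alpha\cdot\xi)\sign(\alpha\cdot x)\,(f\circ s_\alpha-f)\;.
\]
Each term of the sum is in $H^1(V)$, since $f\circ s_\alpha-f$ has zero trace on $\alpha^\perp$.

The function $\cD(\xi)f$ solves the eigenvalue equation in the chambers. By (i), it remains to check (\ref{jump}) at a point lying only on $\alpha^\perp$. Near this point, the roots $\beta\neq\pm\alpha$ contribute constant multiples of the eigenfunctions $f\circ s_\beta$. Tangential derivatives also preserve (\ref{jump}). This leaves $g=\partial_\alpha f+\kappa_\alpha\sign(\alpha\cdot x)\,f\circ s_\alpha$. Let $f'_\pm$ be the two boundary values of $\partial_\alpha f$. By (\ref{jump}), $g$ is continuous, with value $\frac12(f'_++f'_-)$ on the mirror. The eigenvalue equation shows that $\partial_\alpha^2f$ has the same limit from both sides. The jump of $\partial_\alpha g$ is thus $-\kappa_\alpha(f'_++f'_-)=-2\kappa_\alpha g$, as required.

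(iii) We use the Feynman--Kac formula for potentials given by measures \cite{BM}, as in the appendix of \cite{PS}:
\[
\langle x|\rme^{-H}|y\rangle=\langle x|\rme^{\Delta}|y\rangle\;\mathbb E_{x,y}\exp\Big(\sum_{\alpha\in R}\kappa_\alpha\mathsf L_\alpha\Big)\;.
\]
Here $\mathsf L_\alpha=\int_0^1\rmd t\,\delta(\alpha\cdot\mathsf b(t))$, and $\mathsf b$ is the bridge from $x$ to $y$ of the Brownian motion with generator $\Delta$. The local times $\mathsf L_\alpha$ are continuous in probability as functions of $(x,y)$, and they have Gaussian tails uniformly in $(x,y)$. This gives the continuity of the kernel. For $y=x$, the integrands for $H$ and $H^Y$ coincide unless the bridge travels a distance $r$. This event has probability $O(\rme^{-\epsilon r^2})$, and the Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LL} E.H. Lieb and W. Liniger, \textit{Phys. Rev.} \textbf{130} (1963) 1605.
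\bibitem{MG} J.B. McGuire, \textit{J. Math. Phys.} \textbf{5} (1964) 622.
\bibitem{Y} C.N. Yang, \textit{Phys. Rev. Lett.} \textbf{19} (1967) 1312; \textit{Phys. Rev.} \textbf{168} (1968) 1920.
\bibitem{TW} C.A. Tracy and H. Widom, The dynamics of the one-dimensional delta-function Bose gas, \textit{J. Phys. A} \textbf{41} (2008) 485204.
\bibitem{PS} S. Prolhac and H. Spohn, The propagator of the attractive delta-Bose gas in one dimension, \textit{J. Math. Phys.} \textbf{52} (2011) 122106, arXiv:1109.3404.
\bibitem{Ox} S. Oxford, \textit{The Hamiltonian of the quantized nonlinear Schr\"odinger equation}, PhD thesis, UCLA, 1979.
\bibitem{BC} A. Borodin and I. Corwin, Macdonald processes, \textit{Probab. Theory Relat. Fields} \textbf{158} (2014) 225.
\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Spectral theory for the $q$-Boson particle system, \textit{Compos. Math.} \textbf{151} (2015) 1.
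\bibitem{Ga} M. Gaudin, Boundary energy of a Bose gas in one dimension, \textit{Phys. Rev. A} \textbf{4} (1971) 386.
\bibitem{GS} E. Gutkin and B. Sutherland, \textit{Proc. Natl. Acad. Sci. USA} \textbf{76} (1979) 6057; E. Gutkin, Integrable systems with delta-potential, \textit{Duke Math. J.} \textbf{49} (1982) 1.
\bibitem{HO} G.J. Heckman and E.M. Opdam, Yang's system of particles and Hecke algebras, \textit{Ann. of Math.} \textbf{145} (1997) 139.
\bibitem{GA} H. Guan and N. Andrei, Quench dynamics of the Gaudin--Yang model, arXiv:1803.04846.
\bibitem{SS} I.M. Sigal and A. Soffer, \textit{Ann. of Math.} \textbf{126} (1987) 35.
\bibitem{Gr} G.M. Graf, \textit{Commun. Math. Phys.} \textbf{132} (1990) 73.
\bibitem{DMW} V. Duch\^ene, J.L. Marzuola and M.I. Weinstein, Wave operator bounds for 1-dimensional Schr\"odinger operators with singular potentials and applications, arXiv:1005.4943.
\bibitem{HY} S. Huang and X. Yao, Counterexamples to the $L^1$ and $L^\infty$ boundedness of the one-dimensional wave operators, arXiv:2606.17898.
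\bibitem{Dr} V.G. Drinfeld, Degenerate affine Hecke algebras and Yangians, \textit{Funct. Anal. Appl.} \textbf{20} (1986) 58.
\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version, \textit{J. Amer. Math. Soc.} \textbf{2} (1989) 599.
\bibitem{EOS} E. Emsiz, E.M. Opdam and J.V. Stokman, Periodic integrable systems with delta-potentials, \textit{Commun. Math. Phys.} \textbf{264} (2006) 191; Trigonometric Cherednik algebra at critical level and quantum many-body problems, arXiv:0804.0046.
\bibitem{COT} D. Ciubotaru, E.M. Opdam and P.E. Trapa, Algebraic and analytic Dirac induction for graded affine Hecke algebras, \textit{J. Inst. Math. Jussieu} \textbf{13} (2014) 447.
\bibitem{Op} E.M. Opdam, On the spectral decomposition of affine Hecke algebras, \textit{J. Inst. Math. Jussieu} \textbf{3} (2004) 531.
\bibitem{DO} P. Delorme and E.M. Opdam, The Schwartz algebra of an affine Hecke algebra, \textit{J. Reine Angew. Math.} \textbf{625} (2008) 59.
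\bibitem{Hu} J.E. Humphreys, \textit{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem{BM} Ph. Blanchard and Z.M. Ma, Semigroup of Schr\"odinger operators with potentials given by Radon measures, in \textit{Stochastic Processes, Physics and Geometry}, World Scientific, 1990.
\end{thebibliography}

\end{document}
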